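\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\setm}{\smallsetminus}
\def\CMC/{\textsc{cmc}}

\begin{document}

\title[Twin $k$-unduloids]
{Twin $k$-unduloids:\\ Embedded constant mean curvature surfaces\\
of genus zero with the same asymptotes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An embedded constant mean curvature surface of genus zero is not determined by the unduloids to which its ends are asymptotic. We construct infinitely many pairs of nonisometric six-ended examples with identical asymptotes. Each pair is glued from eight triunduloids whose force triangles approximate the faces of an infinitesimally flexible octahedron. Alexandrov-embedded pairs exist with any number $k\ge4$ of ends. We also show that the number of four-ended surfaces with a given conformal type and given necksizes is unbounded. This answers a question of Gro\ss e-Brauckmann, Korevaar, Kusner, Ratzkin and Sullivan, and one of Kusner.
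\end{abstract}
\maketitle

\section*{Introduction}

A properly embedded surface of finite topology with mean curvature $H\equiv1$ is very simple near infinity, where it looks like a finite union of Delaunay's surfaces of revolution, the \emph{unduloids}. How much of the surface can be read off from its ends? We study this question in genus zero.

We abbreviate the condition $H\equiv 1$ by \CMC/. A properly immersed \CMC/ surface of finite topology is \emph{Alexandrov-embedded} if its ends are embedded and it bounds a properly immersed three-manifold on its mean convex side.

\begin{definition}
A \emph{$k$-unduloid} is an Alexandrov-embedded \CMC/ surface in $\R^3$ of genus zero with $k$ labeled ends. For $k=3$ it is called a \emph{triunduloid}.
\end{definition}

Korevaar, Kusner and Solomon~\cite{kks} proved that each end converges exponentially to an unduloid, its \emph{asymptote}. An asymptote is specified by an oriented axis, a necksize $n\in(0,\pi]$ (the circumference of a neck), and the position of the necks along the axis. Gro\ss e-Brauckmann, Kusner and Sullivan found all triunduloids~\cite{gks}. Together with the later refinement in~\cite{gkkrs}, their result is as follows.

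\begin{theorem}[\cite{gks,gkkrs}]\label{th:gks}
Triunduloids carry no nonzero $L^2$ Jacobi fields. Their moduli space is diffeomorphic to the space of triples of distinct points in $\mathbb S^2$ modulo rotation, and the three necksizes are the three spherical distances.
\end{theorem}

In particular, at most two triunduloids have the same necksizes. The classification extends to $k$-unduloids with coplanar axes~\cite{cop}, but it depends on a mirror symmetry which is absent in general once $k\ge4$.

Two invariants that need no symmetry have been proposed instead. The first is the collection of asymptotes. The global rigidity question of~\cite{gkkrs} asks whether a surface is determined by its asymptotes. That paper shows that this holds locally near every coplanar $k$-unduloid.

\begin{definition}
Two $k$-unduloids in $\R^3$ are \emph{twins} if they are not isometric, but for every $i$ their $i^{\text{th}}$ ends have the same asymptote.
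\end{definition}

\noindent
Thus corresponding ends of twins approach each other exponentially. We show that global rigidity fails, even for embedded surfaces of genus zero.

\begin{maintheorem}
There are infinitely many pairs of properly embedded twins with six ends. If $n_1,n_2,n_3$ are the necksizes of any embedded triunduloid, the necksizes of these twins can be taken arbitrarily close to $n_1,n_1,n_2,n_2,n_3,n_3$. Moreover, for every $k\ge4$ there are infinitely many pairs of Alexandrov-embedded twins with $k$ ends.
\end{maintheorem}

The second invariant consists of the conformal type and the necksizes. Kusner~\cite{kus} proved that it defines a proper map on the moduli space. He asked whether its fibers are finite, with at most $2^{|\chi|}$ points, where $\chi$ is the Euler characteristic. This bound holds for triunduloids, and it would allow four surfaces when $k=4$. In fact there is no bound.

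\begin{theorem}\label{th:count}
Suppose that $(n_1,n_2,n_0)$ and $(n_3,n_4,n_0)$ satisfy the strict spherical triangle inequalities for some $n_0$. Then there is $c>0$ with the following property. For every sufficiently small $\zeta\in\C\setm\{0\}$, there are at least $c\log(1/|\zeta|)$ noncongruent $4$-unduloids with necksizes $n_1,\dots,n_4$ which are conformal to $\hat\C\setm\{0,\zeta,1,\infty\}$.
\end{theorem}

\subsection*{Outline of the proof}
The forces of the ends of a $k$-unduloid are the sides of a closed polygon in $\R^3$. A triangulation of this polygon prescribes $k-2$ triunduloids (Section~\ref{se:tri}), which we join by long pieces of unduloid (Section~\ref{se:glue}). Seen from far away, the resulting surface is a tree of segments and rays.

Two triangulations of one polygon together form a polyhedral sphere. A self-stress of this polyhedron with suitable signs yields two trees whose rays lie on the same lines. To turn the trees into twins we must match the axes exactly, and also the positions of the necks. We can add only whole periods to an unduloid, so all fine adjustment has to be made with the forces. To leading order, the matching conditions describe an equilibrium of nonlinear springs along the edges of the polyhedron. The period of an unduloid has a logarithmic singularity at zero necksize, and we use this to make the equilibrium nondegenerate without computing a determinant. A degree argument then gives exact twins (Section~\ref{se:stress}).

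In Section~\ref{se:ex} we find the polyhedra. Planar ones give Alexandrov-embedded twins. For embedded twins we use an octahedron which is almost folded onto a single triangle, so that one embedded triunduloid is all we need. Section~\ref{se:count} proves Theorem~\ref{th:count}.

\subsection*{Open problems and related work}
Our results show what cannot classify $k$-unduloids, and they do not supply a classification. We do not decide whether every $k$-unduloid is free of $L^2$ Jacobi fields, whether the moduli space is connected, or whether each fiber of Kusner's map is finite. Nor do we know whether embedded twins can have four or five ends.

End-to-end gluing is due to Ratzkin~\cite{rat}; see also Jleli and Pacard~\cite{jp}. Section~\ref{se:glue} is a version of that construction. We include its proof because we need continuous dependence on parameters. The use of balanced graphs to design \CMC/ surfaces goes back to Kapouleas~\cite{kap}. The duality between our trees and polygons is that of Maxwell's reciprocal figures~\cite{max}. Infinitesimally flexible octahedra were described by Bennett~\cite{ben} and Blaschke~\cite{bla}, and our notion of stiffness is an indefinite version of the prestress stability of Connelly and Whiteley~\cite{cw}.

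\section{Unduloids and triunduloids}\label{se:tri}

\subsection{Forces and periods}
The \emph{force} of an end with necksize $n$ is the vector $F$ pointing outward along its axis, with length
$$|F|=n\big(1-\tfrac n{2\pi}\big)\in(0,\tfrac\pi2].$$
This length is an increasing function of $n$. If $y_i$ is any point on the $i^{\text{th}}$ axis of a $k$-unduloid, then forces and torques balance~\cite{kks}:
\begin{equation}\label{eq:bal}
\sum F_i=0,\qquad \sum y_i\times F_i=0.
\end{equation}

We use only noncylindrical unduloids, for which $w:=|F|<\pi/2$. With oriented axes, they form a six-manifold $\U$. A meridian is traced by a focus of a rolling ellipse with semiaxes $\frac12$ and $\sqrt{w/2\pi}$, and the axial period $P(w)$ is the perimeter of this ellipse. Thus $P=2E$, where $E$ is the complete elliptic integral of the second kind with squared complementary modulus $2w/\pi$. So $P$ is analytic on $(0,\pi/2)$, and the classical expansion of $E$ gives
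\begin{equation}\label{eq:kappa}
\kappa(w):=\frac{wP'(w)}{P(w)}\sim\frac{w}{2\pi}\log\frac1w\qquad\text{as }w\to0.
\end{equation}
We write $\Pi(F):=P(|F|)\,F/|F|$ for the \emph{period vector}. An asymptote is determined by its force $F$ and the center $y$ of one of its necks. It is unchanged if we add an integer multiple of $\Pi(F)$ to $y$.

\subsection{Force triangles}
Call a triangle in $\R^3$ \emph{admissible} if its side lengths lie in $(0,\pi/2)$ and the corresponding necksizes satisfy the strict spherical triangle inequalities: each is less than the sum of the other two, and their sum is less than $2\pi$. This is an open condition. Every nondegenerate triangle becomes admissible when scaled down, since $n=|F|+O(|F|^2)$. Conversely, an admissible triangle is nondegenerate, because $|F|$ is an increasing, strictly concave function of $n$ which vanishes at $0$.

By Theorem~\ref{th:gks}, an admissible triangle determines two triunduloids up to rigid motion. By~\eqref{eq:bal} we can rotate either of them so that its forces are the oriented sides of the triangle. Under the strict inequalities, the three distances are local coordinates on the space of triples. So either choice depends smoothly on the triangle.

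The three ends of a triunduloid point in different directions, and therefore embeddedness is an open condition. Embedded triunduloids exist~\cite{kap,bk,tra}. After an arbitrarily small deformation, any of them has an admissible force triangle.

\subsection{Jacobi fields}
Let $L=\Delta+|A|^2$ be the Jacobi operator. On an unduloid we use coordinates $(s,\theta)$, where $\theta$ is the angle about the axis and $s$ is the axial distance from a chosen \emph{base neck}, measured in periods.

The tangent space to $\U$ is the space of \emph{geometric} Jacobi fields. These are the solutions of $Lu=0$ with Fourier modes $0,\pm1$ in $\theta$, and they grow at most linearly in $s$. We measure their size near the base neck. Moving the base neck by $j$ periods changes this size by a factor of at most $C(1+|j|)$.

Let $C^{\ell,\alpha}_\delta$ be the H\"older space of functions which decay like $e^{-\delta s}$ on the ends, for a small fixed $\delta>0$. A function is \emph{asymptotic} to a geometric field on an end if their difference lies in $C^{2,\alpha}_\delta$ there.

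\begin{lemma}\label{le:lin}
Let $N$ be a triunduloid with admissible force triangle, and single out one of its ends. Given $g\in C^{0,\alpha}_\delta(N)$ and a geometric field $J$ for this end, there is a solution of $Lu=g$ which is asymptotic to $J$ on this end and to geometric fields on the other two. It can be chosen to depend linearly and boundedly on $(g,J)$, and continuously on $N$.
\end{lemma}
\begin{proof}
Since $N$ has no $L^2$ Jacobi fields, the linear theory of~\cite{kmp,mp} solves $Lu=g$ with $u$ asymptotic to some geometric field on each end. Next, the asymptote of the chosen end is a submersion from the space of triunduloids in $\R^3$ to $\U$. Indeed, rigid motions act transitively on unduloids of a given necksize, and the necksize is one of our local coordinates. So we can add a Jacobi field to obtain the prescribed $J$. Finally, a continuous family of surjective Fredholm operators has a continuous family of right inverses.
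\end{proof}

\section{Gluing along a tree}\label{se:glue}

\subsection{Polygons and their dual trees}
A \emph{polygon} is a tuple $p=(p_1,\dots,p_k)$ of points in $\R^3$, with indices taken modulo $k$. Its $i^{\text{th}}$ \emph{side} is the vector $p_{i+1}-p_i$. A \emph{triangulation} $\Gamma$ is a set of $k-3$ noncrossing diagonals of the abstract $k$-gon. Each triangle $\tau$ of $\Gamma$ inherits a cyclic order. If its edge $e$ runs from $i$ to $j$, we set $F_{\tau,e}:=p_j-p_i$. Let $\tau(i)$ be the triangle containing the $i^{\text{th}}$ side.

Positive numbers $\ell_e$ on the diagonals determine a \emph{dual tree} in $\R^3$, up to translation. It has a vertex $x_\tau$ for each triangle. When $\tau$ and $\tau'$ share the diagonal $e$, their vertices are joined by a segment with
$$x_{\tau'}-x_\tau=\ell_eF_{\tau,e}.$$
For each $i$, a ray leaves $x_{\tau(i)}$ in the direction $p_{i+1}-p_i$. The path from $x_{\tau(i-1)}$ to $x_{\tau(i)}$ crosses exactly the diagonals at $p_i$, so
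\begin{equation}\label{eq:path}
x_{\tau(i)}-x_{\tau(i-1)}=\sum_{j:\,ij\in\Gamma}\ell_{ij}\,(p_j-p_i).
\end{equation}
We call the tree \emph{embedded} if its segments and rays meet only at common vertices, and no two rays point in the same direction.

\subsection{Existence of the glued surfaces}
Let $p$ range over a smooth family of polygons parametrized by a compact box, and suppose that all triangles of $\Gamma$ are admissible. For each triangle choose a smooth family $N_\tau(p)$ of triunduloids with forces $F_{\tau,e}$. Beyond a base neck, each end is the normal graph over its asymptote of a function which decays, with its derivatives, like $e^{-\delta_0s}$. This holds uniformly and continuously in $p$~\cite{kks,kmp}. We take $\delta<\delta_0$.

Fix numbers $\mu_e>0$ on the diagonals, and for a large integer $m$ put $m_e:=\lfloor m\mu_e\rfloor$. The constants $c,C>0$, and those implied by $O(\cdot)$, are independent of $m$ and $p$.

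The two ends belonging to a diagonal $e$ have opposite forces. Proceeding along the tree, we can thus translate the $N_\tau(p)$ so that these two ends are asymptotic to the same unduloid $U_e$, with their base necks $m_e$ periods apart. We cut off both ends, interpolating between the two graph functions over one period in the middle. This gives a surface $X=X_m(p)$ of genus zero, with $k$ ends and with one \emph{tube} for each diagonal. Its mean curvature is $1+O(e^{-cm})$ in the middle of the tubes and $1$ elsewhere.

We choose the angle $\theta$ continuously in $p$, once for each tube and each end. We identify each family $N_\tau(p)$ with a fixed surface so as to respect the coordinates $(s,\theta)$. For fixed $m$, all the $X_m(p)$ then have a common domain.

For small $\phi\in(\R^6)^k$, let $X(\phi)$ be obtained from $X$ as follows. Move the $i^{\text{th}}$ asymptote by $\phi_i$ in a chart of $\U$, keep its graph function unchanged in the coordinates $(s,\theta)$, and interpolate over a fixed compact annulus.

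\begin{proposition}\label{pr:glue}
For large $m$ there are $\phi$ and $u\in C^{2,\alpha}_\delta$, of size $O(e^{-cm})$ and continuous in $p$, such that the normal graph $M_m(p)$ of $u$ over $X(\phi)$ is a $k$-unduloid. The forces $F_i$ and base neck centers $y_i$ of its asymptotes are continuous in $p$ and satisfy
\begin{equation}\label{eq:asy}
F_i=p_{i+1}-p_i+O(e^{-cm}),\qquad
y_i-y_{i-1}=\sum_{j:\,ij\in\Gamma}m_{ij}\,\Pi(p_j-p_i)+O(1).
\end{equation}
\end{proposition}
\begin{proof}
The norms on $X$ carry the weight $e^{\delta s}$ on the $k$ ends and no weight elsewhere. Let $\mathcal H(u,\phi)$ be $2(H-1)$, where $H$ is the mean curvature of the graph. In the coordinates $(s,\theta)$ the fundamental forms of all unduloids have period $1$, and they depend smoothly on the necksize. Hence $\mathcal H$ is a smooth map from a fixed ball in $C^{2,\alpha}_\delta\times\R^{6k}$ to $C^{0,\alpha}_\delta$, and its second derivative is bounded independently of $m$. We have $\|\mathcal H(0)\|=O(e^{-cm})$ and
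$$D\mathcal H(0)(u,\phi)=L(u+J_\phi),$$
where $J_\phi$ is supported on the ends and is asymptotic to the geometric fields $\phi_i$.

We construct a right inverse of norm at most $Cm^C$. Let $g$ have norm $1$.

First we solve on the tubes. On an unduloid with neck radius $r_0$ and radius function $r$, we have $r^2L=\partial_t^2+\partial_\theta^2+V$ in conformal coordinates $(t,\theta)$, where
$$V=2r^2+2r_0^2(1-r_0)^2/r^2\le2.$$
On the Fourier modes of order at least two, $-r^2L$ is thus bounded below by $2$. There it has an exponentially decaying Green's operator, which is bounded on H\"older spaces. The modes $0,\pm1$ give ordinary differential equations whose homogeneous solutions grow at most linearly. So we can solve $L_{U_e}v_e=g$ along the tube $e$ with $\|v_e\|\le Cm^2$. Cut off each $v_e$ near the two base necks.

The coefficients of $L-L_{U_e}$ decay like $e^{-\delta_0s}$ away from these necks. Using a partition of unity in the middle of the tubes, we can therefore write
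$$g-L\sum v_e=\sum g_\tau,\qquad \|g_\tau\|_{C^{0,\alpha}_\delta(N_\tau)}\le Cm^2.$$

Next we solve $Lu_\tau=g_\tau$ on each $N_\tau$ by Lemma~\ref{le:lin}, starting at one vertex of the tree and moving outward. When we pass from $\tau$ to $\tau'$ across $e$, the function $u_\tau$ is asymptotic to a geometric field on $U_e$. We prescribe the same field for $u_{\tau'}$. Each step costs a factor $Cm$ from the change of base neck, so all the $u_\tau$ have norm at most $Cm^C$.

In the middle of each tube, the quantities $u_\tau-u_{\tau'}$, $g_\tau$ and $g_{\tau'}$ are $O(e^{-cm})$, as are the differences between the Jacobi operators involved. Patch the $u_\tau$ together there and add $\sum v_e$. The result solves the linear equation up to an error $O(e^{-cm})$. A Neumann series gives the desired right inverse $G$. Each step is continuous in $p$.

Now $g\mapsto g-\mathcal H(Gg)$ is a contraction of a ball of radius $O(e^{-cm})$. Its fixed point gives $(u,\phi)$, continuously in $p$. The solids bounded by the $N_\tau$ join along the solid tubes to give an immersed three-manifold bounded by $X$. This immersion follows the small deformation to $M_m(p)$, which is therefore Alexandrov-embedded. The asymptotes of $M_m(p)$ are those of $X(\phi)$. The three base necks of each $N_\tau$ are a bounded distance apart, so~\eqref{eq:asy} follows in the same way as~\eqref{eq:path}.
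\end{proof}

\subsection{Embeddedness}
\begin{lemma}\label{le:emb}
Suppose $p^m\to p$, the triunduloids $N_\tau(p)$ are embedded, and the dual tree with segments $\mu_e\Pi(F_{\tau,e})$ is embedded. Then $M_m(p^m)$ is embedded for large $m$.
\end{lemma}
\begin{proof}
Apart from a bounded piece at each vertex, the surface consists of tubes and ends. Each of these is embedded and lies within distance $2$ of a segment or ray of its axis. After scaling by $1/m$, the endpoints and directions of these segments and rays converge to those of the tree. Disjoint segments and rays of an embedded tree are a positive distance apart, so the corresponding parts of the surface are disjoint.

Two segments or rays with a common vertex meet at a positive angle. So any remaining self-intersection lies within a fixed distance of a vertex. There the surface converges smoothly, after translation, to a compact part of an embedded triunduloid.
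\end{proof}

\section{Stressed polygons}\label{se:stress}

\subsection{Two trees with the same axes}
Let $\Gamma^+$ and $\Gamma^-$ be triangulations with no common diagonal. Their diagonals and the $k$ sides are the $3k-6$ \emph{edges} of a triangulated sphere. For an edge $e=ij$ and $q\in(\R^3)^k$ we write $q_e:=q_j-q_i$.

\begin{definition}
A \emph{stress} on the polygon $p$ assigns a number $\lambda_e\ne0$ to each edge, positive on $\Gamma^+$ and negative on $\Gamma^-$, such that
\begin{equation}\label{eq:stress}
\sum_j\lambda_{ij}(p_j-p_i)=0\qquad\text{for all }i.
\end{equation}
The stress is \emph{stiff} if, for some real numbers $K_e$, the kernel of the quadratic form
\begin{equation}\label{eq:form}
q\mapsto\sum\lambda_e|q_e|^2+\sum K_e\langle p_e,q_e\rangle^2
\end{equation}
is six-dimensional and consists of the infinitesimal rigid motions of $p$.
\end{definition}

Equation~\eqref{eq:stress} says that $p$ lies in the kernel of $\Omega(q):=\sum\lambda_e|q_e|^2$. Every affine image of $p$ then lies in this kernel too. So the infinitesimal rigid motions always belong to the kernel of~\eqref{eq:form}, and $\lambda$ remains a stress on $Qp$ for any linear map $Q$.

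Let $T^\pm$ be the dual trees of $\Gamma^\pm$ with $\ell_e=|\lambda_e|$, and let $x_i^\pm$ be the initial points of their $i^{\text{th}}$ rays. By~\eqref{eq:path} and~\eqref{eq:stress}, the vector
$$x_i^++\lambda_{i,i+1}(p_{i+1}-p_i)-x_i^-$$
is independent of $i$. We translate $T^-$ to make it zero. Then \emph{corresponding rays of $T^+$ and $T^-$ lie on the same line}.

\subsection{The period energy}
Suppose all edges have length in $(0,\pi/2)$. Define $\mu_e$ by
$$\mu_e\Pi(p_e)=\lambda_ep_e,$$
so that $\mu_e$ measures the vector $\lambda_ep_e$ in periods. Let $W$ be a primitive of $P$. For polygons $p'$ near $p$, the \emph{period energy} is $S(p'):=\sum\mu_eW(|p'_e|)$. Its gradient has components
\begin{equation}\label{eq:grad}
\nabla_iS(p')=-\sum_j\mu_{ij}\,\Pi(p'_j-p'_i).
\end{equation}
By~\eqref{eq:stress}, $p$ is a critical point. The Hessian at $p$ is the form~\eqref{eq:form} with
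\begin{equation}\label{eq:K}
K_e=\lambda_e\,\frac{\kappa(|p_e|)-1}{|p_e|^2}.
\end{equation}
We call the stressed polygon \emph{regular} if the kernel of this Hessian is six-dimensional.

Stiffness allows any coefficients $K_e$, whereas regularity concerns the ones dictated by the unduloids. The next lemma shows that the difference disappears after a small linear change.

\begin{lemma}\label{le:reg}
Let $p$ carry a stiff stress, and suppose that its edges are pairwise nonparallel, with lengths in $(0,\pi/2)$. Then $Qp$ is regular for an open dense set of linear maps $Q$ near the identity.
\end{lemma}
\begin{proof}
The set $\mathcal Q:=\{Q: 0<|Qp_e|<\pi/2\text{ for all }e\}$ is obtained from a convex open set by removing subspaces of codimension three, so it is connected. Let $k_e(Q)$ be the right side of~\eqref{eq:K} for the polygon $Qp$. These are analytic functions on $\mathcal Q$.

Let $D(Q,K)$ be the sum of the principal minors of order $3k-6$ of the form~\eqref{eq:form} for $Qp$. For $Q$ near the identity, this form has the six-dimensional space of rigid motions in its kernel, and $D$ is the product of its other eigenvalues. The polynomial $D$ is nonzero by stiffness. It is affine in each $K_e$, since $K_e$ multiplies a form of rank one. By analyticity, it suffices to show that $D(Q,k(Q))$ does not vanish identically on $\mathcal Q$.

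We claim this is true for every nonzero polynomial $D(Q,K)$ which is affine in each $K_e$. Otherwise take a counterexample involving as few of the $K_e$ as possible. It must involve at least one, so we can write $D=D_0+K_eD_1$, where $D_0$ and $D_1\neq0$ do not involve $K_e$.

Let $Q$ be small and invertible. For $0\le r\le1$, let $Q_r$ agree with $Q$ on $p_e^\perp$ and send $p_e$ to $rQp_e$. No other edge is parallel to $p_e$, so the other edges of $Q_rp$ stay nonzero even at $r=0$. Hence the functions $d_j(r):=D_j(Q_r,k(Q_r))$ are analytic on a neighborhood of $[0,1]$, and
$$d_0(r)+k_e(Q_r)\,d_1(r)=0\qquad\text{for }0<r\le1.$$
But~\eqref{eq:kappa} shows that $k_e(Q_r)$ is not meromorphic at $r=0$. Therefore $d_1\equiv0$. Setting $r=1$, we see that $D_1(Q,k(Q))$ vanishes on an open set, and hence on all of $\mathcal Q$. This contradicts the minimality of $D$.
\end{proof}

\subsection{Matching the asymptotes}
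\begin{theorem}\label{th:twins}
Let $p$ be a regular stressed polygon whose sides have distinct lengths. Suppose that all triangles of $\Gamma^\pm$ are admissible, and choose a triunduloid for each. Then for every large $m$ there are twins $M_m^\pm$, glued along $\Gamma^\pm$, whose forces converge to the sides of $p$ as $m\to\infty$. If the chosen triunduloids and the trees $T^\pm$ are embedded, then so are the twins.
\end{theorem}
\begin{proof}
We normalize all polygons to have centroid $0$. Let $\mathcal R\subset\R^{3k}$ be the space of infinitesimal rigid motions of $p$, and let $\V:=\mathcal R^\perp$. By regularity, the Hessian of $S$ maps $\V$ isomorphically onto itself.

Our unknowns are two polygons $p^+\in p+\V$ and $p^-$, each in a small box about $p$. Apply Proposition~\ref{pr:glue} to $p^\pm$ and $\Gamma^\pm$ with the numbers $|\mu_e|$. We obtain surfaces $M^\pm$ with asymptotes $(F_i^\pm,y_i^\pm)$. By~\eqref{eq:bal} the forces $F_i^\pm$ are the sides of polygons $\tilde p^\pm$, and $\tilde p^\pm=p^\pm+O(e^{-cm})$. Put
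$$z_i:=y_i^++\lfloor m\mu_{i,i+1}\rfloor\,\Pi(F_i^+)-y_i^-,
\qquad Z_i:=\frac{z_i-z_{i-1}}m,$$
and let $Z^\V$ be the orthogonal projection of $Z=(Z_1,\dots,Z_k)$ to $\V$. Then
$$\Theta_m(p^+,p^-):=\big(\tilde p^+-\tilde p^-,\;Z^\V\big)$$
is a continuous map between spaces of the same dimension $6k-9$.

By~\eqref{eq:asy}, the maps $\Theta_m$ converge uniformly to the smooth map $\Theta=(p^+-p^-,\bar Z^\V)$, where
$$\bar Z_i=\sum_{ij\notin\Gamma^-}\mu_{ij}\,\Pi(p_j^+-p_i^+)
+\sum_{ij\in\Gamma^-}\mu_{ij}\,\Pi(p_j^--p_i^-).$$
Here the sums run over the edges at $i$, and we have used that $\mu_e<0$ on $\Gamma^-$. When $p^+=p^-$, we have $\bar Z=-\nabla S$ by~\eqref{eq:grad}. Thus $\Theta(p,p)=0$. A vector in the kernel of $D\Theta(p,p)$ has the form $(q,q)$, where $q\in\V$ is annihilated by the Hessian of $S$. So $D\Theta(p,p)$ is invertible. By Brouwer degree, $\Theta_m$ has a zero for every large $m$, and these zeros can be chosen to converge to $(p,p)$.

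At such a zero, the surfaces have the same forces $F_i$, with polygon $\tilde p$. We claim that $Z=0$. Torque balancing~\eqref{eq:bal} on both surfaces gives $\sum z_i\times F_i=0$, and summation by parts turns this into $\sum Z_i\times\tilde p_i=0$. Also $\sum Z_i=0$. So $Z$ is orthogonal to the infinitesimal rigid motions of $\tilde p$. These form a six-dimensional space close to $\mathcal R$, while $Z\in\V^\perp=\mathcal R$. This proves the claim.

Hence $z_i=z$ is independent of $i$. After we translate $M^-$ by $z$, the neck centers $y_i^\pm$ differ by an integer multiple of $\Pi(F_i)$. The two surfaces now have the same asymptotes.

Their necksizes are distinct, so an isometry between them would preserve the labels of the ends. Choose diagonals $e^\pm\in\Gamma^\pm$ which cross. On $M^-$, the partition of the ends given by $e^-$ is realized by a simple closed curve of bounded length. On $M^+$, a curve realizing this partition must meet every parallel circle of the tube $e^+$, because disjoint curves on a sphere cannot realize crossing partitions. Its length is thus at least $cm$. So the surfaces are not isometric for large $m$.

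The last assertion follows from Lemma~\ref{le:emb}.
\end{proof}

Since the tubes grow with $m$, the theorem produces infinitely many noncongruent pairs.

\section{Construction of the polygons}\label{se:ex}

We obtain stresses from affine relations among the vertices, by means of the identity
\begin{equation}\label{eq:square}
\Big|\sum c_iq_i\Big|^2=-\sum_{i<j}c_ic_j\,|q_i-q_j|^2\qquad\text{whenever }\sum c_i=0.
\end{equation}
If $\sum c_ip_i=0$, then $p$ lies in the kernel of this form.

\subsection{Planar polygons}
\begin{proposition}\label{pr:planar}
For each $k\ge4$ there is a planar $k$-gon with a stiff stress, pairwise nonparallel edges, and admissible triangles.
\end{proposition}
\begin{proof}
Number the vertices $p_0,\dots,p_{k-1}$. Let $\Gamma^+$ consist of the diagonals at $p_0$, and $\Gamma^-$ of those at $p_1$. In the plane, put $p_0$ near $(0,0)$, put $p_1$ near $(0,-1)$, and for $j\ge2$ put $p_j$ near $((-1)^j,1)$. Choose these points generically, so that no two edges are parallel.

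For $2\le j\le k-2$, the point $p_0$ is then a convex combination $a_jp_1+b_jp_j+c_jp_{j+1}$ with positive coefficients. Set
$$\Omega(q):=\sum_j\big|q_0-a_jq_1-b_jq_j-c_jq_{j+1}\big|^2.$$
By~\eqref{eq:square}, this equals $\sum\lambda_e|q_e|^2$, where $\lambda_e$ is positive on the edges at $p_0$ and negative on all other edges. So $\lambda$ is a stress.

Take all $K_e=1$. Then~\eqref{eq:form} is a sum of squares. An element $q$ of its kernel is determined by $q_0,q_1,q_2$, and it preserves the side lengths of the triangle $p_0p_1p_2$ to first order. So it is an infinitesimal rigid motion, and the stress is stiff. Finally, scale the polygon down until its triangles are admissible.
\end{proof}

\subsection{Folded octahedra}
\begin{proposition}\label{pr:octa}
Let $\bu,\bv\in\R^3$ be linearly independent. There is a hexagon with a stiff stress and pairwise nonparallel edges, such that both trees $T^\pm$ are embedded. Its eight triangles can be taken arbitrarily close to the triangle with vertices $0,\bu,\bv$, and its sides arbitrarily close to $\pm\bu$, $\pm\bv$, $\pm(\bu-\bv)$.
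\end{proposition}

We first describe the octahedron. Its equator will be $A_1A_2A_3A_4$ and its poles will be $A_\pm$. Choose $A_1,A_3$ near $\bu$ and $A_2$ near $\bv$, with these three vectors linearly independent. Choose $a=(a_1,\dots,a_4)$ near $(1,-1,-1,1)$ with $\alpha:=\sum a_i>0$, and define $A_4$ by
$$\sum a_iA_i=0.$$
Then $A_4$ is near $\bv$. Up to scale this is the only linear relation among the $A_i$. So any three of them are linearly independent, and all four are affinely independent.

With these choices fixed, introduce two parameters $\xi,\eta$ and put
$$b:=(\xi a_1,\ \eta a_2,\ a_3/\xi,\ a_4/\eta),\qquad\beta:=\sum b_i,\qquad
A_+:=0,\qquad A_-:=\frac1\beta\sum b_iA_i.$$
The configuration $A$ lies in the kernel of
$$\Omega(q):=\frac1\alpha\sum_{i,j=1}^4\Big(a_ia_j\langle q_i-q_+,q_j-q_+\rangle
-b_ib_j\langle q_i-q_-,q_j-q_-\rangle\Big).$$
By~\eqref{eq:square} we have $\Omega=\sum\lambda_e|q_e|^2$, where
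$$\lambda_{+i}=a_i,\qquad\lambda_{-i}=-\frac{\beta}{\alpha}\,b_i,\qquad
\lambda_{ij}=\frac{b_ib_j-a_ia_j}\alpha.$$
Our choice of $b$ makes $\lambda_{13}=\lambda_{24}=0$. So only the twelve edges of the octahedron occur.

We take $(\xi,\eta)$ near $(1,1)$ in the region
\begin{equation}\label{eq:region}
\xi\eta<1,\qquad\xi\ne\eta.
\end{equation}
Then $A_-$ is near $0$, the ratio $\beta/\alpha$ is near $1$, and the four equatorial coefficients are small but nonzero. Our hexagon and its triangulations are
$$p=(A_+,A_2,A_3,A_-,A_1,A_4),$$
$$\Gamma^+=\{A_+A_1,\ A_1A_2,\ A_2A_-\},\qquad
\Gamma^-=\{A_+A_3,\ A_3A_4,\ A_4A_-\}.$$
The coefficients $\lambda_{+1}$ and $\lambda_{-2}$ are near $1$, while $\lambda_{+3}$ and $\lambda_{-4}$ are near $-1$. Furthermore,
$$\lambda_{12}=\frac{a_1a_2}\alpha(\xi\eta-1)>0,\qquad
\lambda_{34}=\frac{a_3a_4}\alpha\Big(\frac1{\xi\eta}-1\Big)<0.$$
Thus $\lambda$ is a stress. Each face has one vertex near each of $0,\bu,\bv$, and the sides of $p$ are near $\bv$, $\bu-\bv$, $-\bu$, $\bu$, $\bv-\bu$, $-\bv$.

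Modulo the span of $A_3$ and $A_4$, we have $\beta A_-\equiv(\xi-\eta)a_1A_1$. Modulo the span of $A_1$ and $A_2$, we have $\beta A_-\equiv(\xi^{-1}-\eta^{-1})a_3A_3$. Hence
\begin{equation}\label{eq:skew}
A_-\notin\operatorname{span}(A_3,A_4),\qquad A_-\notin\operatorname{span}(A_1,A_2).
\end{equation}
In particular, $A_i-A_-$ is not parallel to $A_i$. The eight vectors $A_i$ and $A_{i+1}-A_i$ are pairwise nonparallel, by the independence noted above. So for $(\xi,\eta)$ close to $(1,1)$, all twelve edges are pairwise nonparallel.

The next two lemmas complete the proof of Proposition~\ref{pr:octa}.

\begin{lemma}
The stress is stiff for generic $(\xi,\eta)$.
\end{lemma}
\begin{proof}
Take all $K_e=1$. The sum of the principal minors of order $12$ of~\eqref{eq:form} is a rational function of $(\xi,\eta)$. We need only find one complex point where it is defined and nonzero.

Take $\xi$ and $\eta$ purely imaginary, with $\beta\neq0$. Then $b$ is purely imaginary, so $A_-$ is real and $\alpha\Omega$ is a sum of two squared norms. An element $q$ of the kernel of~\eqref{eq:form} therefore satisfies both affine relations which express $A_\pm$ in terms of the equator. So it has the form $q_j=BA_j+c$ for a matrix $B$ and a vector $c$.

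Moreover, the quadratic form $\langle x,Bx\rangle$ vanishes on every edge. It then vanishes on the four distinct planes $\operatorname{span}(A_i,A_{i+1})$, since each contains three edge directions. A nonzero quadratic form on $\R^3$ vanishes on at most two planes. Thus $B$ is skew, and $q$ is an infinitesimal rigid motion.
\end{proof}

\begin{lemma}
The trees $T^\pm$ are embedded, provided the $A_i$ and $a$, and then $(\xi,\eta)$, are close enough to their limiting values.
\end{lemma}
\begin{proof}
The vertices $x_1,\dots,x_4$ of $T^+$ form a path. Placing $x_1$ at the origin, we have the following limiting positions and ray directions.
$$\begin{array}{c|c|c|c}
\text{vertex}&\text{triangle}&\text{position}&\text{rays}\\\hline
x_1&A_+A_1A_4&0&\bv-\bu,\ \ -\bv\\
x_2&A_+A_2A_1&\bu&\bv\\
x_3&A_2A_-A_1&\bu&\bu\\
x_4&A_2A_3A_-&\bu-\bv&\bu-\bv,\ \ -\bu
\end{array}$$
The six directions are distinct. This planar figure fails to be an embedded tree in only two places. The vertices $x_2$ and $x_3$ coincide, and the rays with directions $-\bv$ and $-\bu$ cross at the point $-\bv$.

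In the actual tree, $x_3-x_2=\lambda_{12}(A_1-A_2)$ is a small positive multiple of a vector near $\bu-\bv$. Take a linear function $h$ with $h(\bu)=1$ and $h(\bv)=-1$. Then $h(x_2)<h(x_3)$. The other two edges leave $x_2$ in directions near $-\bu$ and $\bv$, along which $h$ decreases. Those at $x_3$ leave in directions near $\bu$ and $-\bv$, along which $h$ increases. So there is no intersection here.

The two crossing rays belong to the sides $A_4A_+$ and $A_3A_-$. Their lines also contain the corresponding rays of $T^-$. Those rays start at the two ends of the segment dual to $A_3A_4$. So the lines have directions $A_4$ and $A_--A_3$, and they pass through points which differ by a nonzero multiple of $A_4-A_3$. By~\eqref{eq:skew} these three vectors are linearly independent. The lines are therefore skew, and $T^+$ is embedded.

Exchanging the indices $1\leftrightarrow3$ and $2\leftrightarrow4$ exchanges $\Gamma^\pm$ and reverses the hexagon. So the limit of $T^-$ is the point reflection of the figure above. The same argument applies, using the second part of~\eqref{eq:skew}.
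\end{proof}

\subsection{Proof of the Main Theorem}
Let $N$ be an embedded triunduloid. After a small deformation, its force triangle is admissible. Call the vertices of this triangle $0,\bu,\bv$, and take a hexagon from Proposition~\ref{pr:octa}. The oriented sides of each of its eight triangles are close to the forces of $N$ or to their negatives. The negatives are the forces of a copy of $N$ rotated by $\pi$. Thus every triangle is admissible and carries an embedded triunduloid.

By Lemma~\ref{le:reg}, a linear map arbitrarily close to the identity makes the hexagon regular. Since the sides are pairwise nonparallel, a generic such map also gives them distinct lengths. The trees are transformed by the same map, so they remain embedded. Theorem~\ref{th:twins} now gives the embedded twins, with the stated necksizes.

The same argument, starting from Proposition~\ref{pr:planar}, gives Alexandrov-embedded twins for every $k\ge4$. \qed

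\section{Conformal types}\label{se:count}

We now prove Theorem~\ref{th:count}. Let $T(n)$ be the period of the unduloid with necksize $n$ in the conformal coordinate $t+i\theta$. This function is analytic on $(0,\pi)$ and tends to infinity as $n\to0$, so it is constant on no interval. We can therefore change the number of periods in a tube while keeping its conformal length, by adjusting its necksize.

\subsection{The cross ratio of a glued surface}
Glue triunduloids $N_1$ and $N_2$, with necksizes $(n_1',n_2',n)$ and $(n_3',n_4',n)$, along a tube of $m$ periods. Before gluing, rotate $N_2$ about the axis of the tube by an angle $\vartheta$. Here $n'$ ranges over a small cube centered at $(n_1,\dots,n_4)$, the necksize $n$ over a short interval $I$ about $n_0$, and $\vartheta$ over an interval $[-R,R]$. These parameters describe a box of triangulated quadrilaterals with admissible triangles. Proposition~\ref{pr:glue} gives $4$-unduloids $M_m(n',n,\vartheta)$. Their conformal types $\hat\C\setm\{0,\zeta_m,1,\infty\}$ depend continuously on the parameters.

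\begin{lemma}\label{le:cross}
For large $m$ there is a continuous branch of $\log\zeta_m$ such that
$$\big|\log\zeta_m+mT(n)+i\vartheta\big|\le C_0,$$
where $C_0$ is independent of $m$ and $R$.
\end{lemma}
\begin{proof}
Let $\omega=t+i\theta$ be the conformal coordinate on the unduloid of the tube, with $t=0$ at the base neck of $N_1$. Uniformize $N_1$ by a coordinate $z_1$ in which the free ends are $0,1$ and the glued end is $\infty$. Uniformize $N_2$ by a coordinate $z_2$ in which the free ends are $1,\infty$ and the glued end is $0$.

By exponential convergence, the Beltrami coefficient of the glued end of $N_1$, in the coordinate $e^{-\omega}$, is H\"older continuous and vanishes at the puncture. So $1/z_1$ is a $C^{1,\gamma}$ local diffeomorphism in this coordinate, for some $\gamma>0$, and its derivative at the puncture is complex linear. The same reasoning applies to $N_2$. In the middle of the tube we obtain, in the $C^1$ sense,
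$$\log z_1=\omega+c_1+O(e^{-cm}),\qquad
\log z_2=\omega-mT(n)-i\vartheta+c_2+O(e^{-cm}),$$
where $c_1,c_2$ are continuous functions of the necksizes alone.

Set $\log\zeta_*:=-mT(n)-i\vartheta+c_2-c_1$. Interpolating between $\zeta_*z_1$ and $z_2$ gives a $(1+O(e^{-cm}))$-quasiconformal map from the approximate surface $X$ to $\hat\C\setm\{0,\zeta_*,1,\infty\}$. By Proposition~\ref{pr:glue}, the map from $X$ to $M_m$ satisfies the same bound. By Teichm\"uller's distortion theorem for cross ratios, the hyperbolic distance between $\zeta_m$ and $\zeta_*$ in $\C\setm\{0,1\}$ is $O(e^{-cm})$. Near $0$, this metric is comparable to $|d\log\zeta|/\log(1/|\zeta|)$. So $\log(\zeta_m/\zeta_*)=O(me^{-cm})$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:count}}
Choose $I$ so that $T$ takes different values $T_0<T_1$ at its endpoints, and let $R:=\pi+C_0+1$. Write $\log\zeta=-\ell-i\vartheta_0$ with $|\vartheta_0|\le\pi$ and $\ell$ large. Consider the integers $m$ with
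\begin{equation}\label{eq:range}
mT_0+C_0<\ell<mT_1-C_0.
\end{equation}
There are $(1/T_0-1/T_1)\ell+O(1)$ of them, all comparable to $\ell$.

For each such $m$ we solve six real equations: the necksizes of $M_m(n',n,\vartheta)$ should be $n_1,\dots,n_4$, and $\log\zeta_m$ should equal $\log\zeta$. By~\eqref{eq:asy}, the error in the $i^{\text{th}}$ necksize has opposite signs on the two faces of the box where $n_i'$ is extremal. By Lemma~\ref{le:cross} and~\eqref{eq:range}, the real part of $\log\zeta_m-\log\zeta$ has opposite signs on the faces where $n$ is extremal. By our choice of $R$, its imaginary part has opposite signs on the faces $\vartheta=\pm R$. The Poincar\'e--Miranda theorem gives a solution.

It remains to tell these surfaces apart. The length of $F_1+F_2$ is an invariant of the labeled surface, and by~\eqref{eq:asy} it determines the parameter $n$ up to an error $O(e^{-c\ell})$. Since $|mT(n)-\ell|\le C_0$, it determines $m$ up to a bounded error. A surface has only finitely many labelings, so each congruence class arises from a bounded number of integers $m$. We thus obtain at least $c\ell=c\log(1/|\zeta|)$ noncongruent surfaces. \qed

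\end{document}
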